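\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\ee}{{\rm e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\Geo}{{\rm Geo}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ct}{ct}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Isoperimetric inequality under\\ Measure-Contraction property without localization}
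\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp isoperimetric inequality of Cavalletti and Santarcangelo for essentially non-branching $\MCP(K,N)$ spaces of bounded diameter. The inequality follows from a pointwise bound on the $L^1$ transport density between a set and its complement. The argument starts from the definitions, and it needs neither the localization theorem nor the solution of a one-dimensional isoperimetric problem.
\end{abstract}

\section{Introduction}

An isoperimetric inequality bounds the size of the boundary of a set from below in terms of its volume. In a metric measure space $(X,\sfd,\mm)$ with $\mm(X)=1$, the size of the boundary is measured by the Minkowski content
\[
\mm^+(A)=\liminf_{\ve\downarrow0}\frac{\mm(A^\ve)-\mm(A)}{\ve},
\qquad A^\ve=\{x\in X:\sfd(x,A)<\ve\}.
\]
The prototype under a curvature assumption is the L\'evy--Gromov inequality \cite[Appendix C]{Gro}, which compares a manifold of positive Ricci curvature with a round sphere. E.~Milman \cite{Mil} found the optimal bound $\I^{\CD}_{K,N,D}$ for weighted manifolds that satisfy the Curvature-Dimension condition $\CD(K,N)$ and have diameter at most $D$. Klartag \cite{Kla} then showed that $L^1$ optimal transport reduces such inequalities to dimension one. Cavalletti and Mondino \cite{CM1} carried this localization method, and with it Milman's bound, over to essentially non-branching $\CD(K,N)$ spaces.

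\subsection{The sharp inequality under Measure-Contraction property}

The condition $\MCP(K,N)$ of Ohta \cite{Oh} and Sturm \cite{St} controls only the contraction of the measure towards a point. It holds in spaces, such as the Heisenberg group \cite{Ju}, where every $\CD$ condition fails. The sharp isoperimetric inequality in this class is due to Cavalletti and Santarcangelo \cite{CS}. Their model profile is
\begin{equation}\label{E:profile}
\I_{K,N,D}(v)=\inf\{\mu^+(A):\mu(A)=v\},
\end{equation}
where $\mu$ ranges over the probability measures having an $\MCP(K,N)$-density on an interval of length at most $D$, and $A$ over Borel sets. We give a new proof of their main result.

\begin{theorem}[{\cite[Theorem 1.1]{CS}}]\label{T:main}
Let $K\in\R$, $N\in(1,\infty)$ and $D\in(0,\infty)$.
\begin{itemize}
\item[i)] If $(X,\sfd,\mm)$ is an essentially non-branching $\MCP(K,N)$ space with $\mm(X)=1$ and $\diam X\le D$, then every measurable $A\subset X$ satisfies
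\[
\mm^+(A)\ge\I_{K,N,D}(\mm(A)).
\]
\item[ii)] For every $v\in[0,1]$, equality holds for some such space and some $A$ with $\mm(A)=v$.
\item[iii)] For every $v\in(0,1)$ one has $\I_{K,N,D}(v)<\I^{\CD}_{K,N,D}(v)$.
\end{itemize}
\end{theorem}

The proof also gives the value of the profile. Let $s$ solve $s''+\frac{K}{N-1}s=0$ with $s(0)=0$ and $s'(0)=1$. Let $D_*=\pi\sqrt{(N-1)/K}$ if $K>0$, and $D_*=\infty$ otherwise. For $v\in(0,1)$ we will find $\I_{K,N,D}(v)=1/M$, where
\begin{equation}\label{E:M}
\begin{split}
M&:=\max_{\substack{p,q>0\\ p+q\le\min\{D,D_*\}}}
\min\Big\{\frac{W(p,q)}{v},\frac{W(q,p)}{1-v}\Big\},\\
W(p,q)&:=\int_0^p\Big(\frac{s(q+t)}{s(q)}\Big)^{N-1}dt .
\end{split}
\end{equation}
This agrees with the explicit formula of \cite{CS}, see Remark \ref{R:formula}.

To our knowledge the proof in \cite{CS} is the only one available, and the later sharp inequalities under $\MCP$ in \cite{HM,CMa} also rest on localization. That proof has two parts. The first is the localization theorem for $\MCP$ spaces \cite{BC,CM18}: the branching points of transport rays are shown to be negligible, $\mm$ is disintegrated along the rays, and the conditional measures are shown to inherit the curvature bound and the volume fraction of $A$. The second is the isoperimetric problem for $\MCP$-densities on an interval, which is solved by a case analysis of sets of finite perimeter.

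Neither part is needed here. We transport the normalized measure on $A$ to the normalized measure on its complement, optimally for the cost $\sfd$, and estimate the flux through a point $z$. Suppose that transport geodesics extend a length $p$ upstream of $z$ and a length $q$ downstream, so that $p+q\le D$. Contraction towards sublevel sets of the Kantorovich potential bounds the flux by $W(p,q)/v$. Reversing the transport bounds it by $W(q,p)/(1-v)$. Hence the flux is at most $M$. A unit of mass has to leave $A$, and so $\mm^+(A)\ge1/M$.

Apart from textbook measure theory and optimal transport, we use only the basic properties of $\MCP$ spaces listed in Section \ref{S:back}. Claim iii) is obtained without any rigidity statement. Its proof includes the case $K>0$, $D=D_*$, which is set aside in Corollary 3.13 of the arXiv version of \cite{CS}. We do not address the separate rigidity theorems of that paper.

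Several ideas are borrowed. The model densities are those of \cite{CS}, and the use of $L^1$ transport between a set and its complement comes from \cite{Kla,CM1}. Euclidean $L^\infty$ bounds on the transport density go back to \cite{DP,FM}. The closest to ours is Santambrogio's \cite{Sa}, where one marginal is approximated by atoms and the density is estimated from both ends. Contraction towards both ends of a geodesic also underlies the non-sharp Poincar\'e inequality of von Renesse \cite{vR}. Section \ref{S:sets} is a special case, with a direct proof, of the theory of optimal maps in \cite{CM16,Ke}. It uses the overlap argument of \cite{Gi,CH,CM16} and the mixing of geodesics of \cite{RS}. What we add is the sharp two-sided bound of Theorem \ref{T:density} and its use in place of localization.

Section \ref{S:back} fixes the definitions. Section \ref{S:oned} studies the number $M$ and proves sharpness and the comparison with $\CD$. Section \ref{S:final} proves the inequality.

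\section{Backgrounds}\label{S:back}

Throughout, $(X,\sfd)$ is a complete separable metric space and $\mm$ is a Borel probability measure. We write $\Geo(X)$ for the space of constant speed minimizing geodesics $\gamma:[0,1]\to X$ with the uniform topology, and we set $\ee_t(\gamma)=\gamma_t$ and $\ell(\gamma)=\sfd(\gamma_0,\gamma_1)$. For a Borel set $B$, the length of the part of $\gamma$ in $B$ is
\[
\cH^1(\gamma\cap B)=\ell(\gamma)\int_0^1\chi_B(\gamma_t)\,dt .
\]
The distance function from a set $S$ is denoted by $\sfd_S$.

A probability measure $\nu$ on $\Geo(X)$ is an \emph{optimal dynamical plan} if $(\ee_0,\ee_1)_\sharp\nu$ is an optimal coupling of its marginals for the cost $\sfd^2$. This property is preserved when all geodesics are restricted to a fixed time interval and reparametrized \cite[Chapter 7]{Vi}.

\begin{definition}[\cite{RS}]
The space is \emph{essentially non-branching} if every optimal dynamical plan $\nu$ with $(\ee_0)_\sharp\nu,(\ee_1)_\sharp\nu\ll\mm$ is concentrated on a set in which no two distinct geodesics agree on an interval $[0,t]$ with $t>0$.
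\end{definition}

From $L^1$ optimal transport we need only Kantorovich duality \cite[Theorem 5.10]{Vi}, combined with a Borel selection of geodesics. For any probability measures $\mu_0,\mu_1$ on a compact geodesic space, it provides a $1$-Lipschitz function $u$ and a probability measure $\eta$ on $\Geo(X)$ such that
\begin{equation}\label{E:dual}
(\ee_0)_\sharp\eta=\mu_0,\qquad(\ee_1)_\sharp\eta=\mu_1,\qquad
u(\gamma_0)-u(\gamma_1)=\ell(\gamma)\quad\text{for $\eta$-a.e. }\gamma .
\end{equation}

\subsection{Measure-Contraction Property}

For $t\in(0,1)$ and $0<r<D_*$ set
\[
\omega_t(r):=(1-t)\Big(\frac{s((1-t)r)}{s(r)}\Big)^{N-1}.
\]
This is the usual coefficient $\tau^{(1-t)}_{K,N}(r)^N$. We extend it continuously by $\omega_t(0)=(1-t)^N$ and, if $K>0$, by $\omega_t(D_*)=+\infty$.

\begin{definition}[\cite{Oh}]\label{D:MCP}
The space satisfies $\MCP(K,N)$ if for every $o\in\supp\mm$ and every Borel set $V\subset\{\sfd(\cdot,o)<D_*\}$ there is a measure $\nu$ on $\Geo(X)$, concentrated on geodesics ending at $o$, with $(\ee_0)_\sharp\nu=\mm\llcorner_V$ and
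\begin{equation}\label{E:MCP}
(\ee_t)_\sharp\big(\omega_t(\ell)\,\nu\big)\le\mm\qquad\text{for all }t\in(0,1).
\end{equation}
\end{definition}

As in \cite{CS} we assume $X=\supp\mm$; passing to the support does not increase Minkowski contents. We use the following standard facts \cite{Oh}. The space $X$ is proper and geodesic. If $K>0$, then $\diam X\le D_*$ and the sets $\{\sfd(\cdot,o)=D_*\}$ are negligible \cite[Section 4]{Oh}. Thus any Borel set $V$ is allowed in Definition \ref{D:MCP}.

Replacing $D$ by $\min\{D,D_*\}$ changes neither model profile, so \emph{from now on $\diam X\le D\le D_*$}. Then $X$ and $\Geo(X)$ are compact, and
\begin{equation}\label{E:omega}
\underline\omega_t:=\min_{[0,D]}\omega_t>0,\qquad\lim_{t\downarrow0}\underline\omega_t=1 .
\end{equation}
Indeed, for $K\ge0$ concavity of $s$ gives $\underline\omega_t=(1-t)^N$, while for $K<0$ the function $\omega_t(r)$ extends continuously to $[0,1)\times[0,D]$ with $\omega_0=1$.

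A Borel function $h\ge0$ on an interval is an \emph{$\MCP(K,N)$-density} if
\begin{equation}\label{E:dens}
h((1-t)x_0+tx_1)\ge\Big(\frac{s((1-t)r)}{s(r)}\Big)^{N-1}h(x_0)
\end{equation}
whenever $t\in(0,1)$ and $r=|x_1-x_0|\in(0,D_*)$. The interval with the measure $h\cL^1$ is then a non-branching $\MCP(K,N)$ space, by the change of variables $x\mapsto(1-t)x+to$.

\section{One-dimensional analysis}\label{S:oned}

Fix $v\in(0,1)$. The function $\ct:=s'/s$ is strictly decreasing on $(0,D_*)$, since $\ct'=-1/s^2$. The addition formula for $s$ reads
\begin{equation}\label{E:add}
\frac{s(q+t)}{s(q)}=s'(t)+\ct(q)\,s(t).
\end{equation}
Consequently, on the triangle $\Delta:=\{(p,q):p,q>0,\ p+q\le D\}$ the function $W$ of \eqref{E:M} is continuous, strictly increasing in $p$ and strictly decreasing in $q$. Put
\[
F(p,q):=\min\Big\{\frac{W(p,q)}{v},\frac{W(q,p)}{1-v}\Big\}.
\]

\begin{lemma}\label{L:max}
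The function $F$ tends to $0$ as $\min\{p,q\}\to0$, and so attains its maximum $M$ on $\Delta$. Every maximizer $(p,q)$ satisfies
\begin{equation}\label{E:balance}
W(p,q)=vM,\qquad W(q,p)=(1-v)M,\qquad p+q<D_* .
\end{equation}
\end{lemma}

\begin{proof}
If $t\le p\le q$, then \eqref{E:add} is at most $2s'(t)$. Hence $W(p,q)\le Cp$ for $p\le q$, with $C=C(K,N,D)$, and the first claim follows.

Fix $L\le D$. On $(0,L)$ the function $a\mapsto W(a,L-a)/v$ increases strictly from $0$, and $a\mapsto W(L-a,a)/(1-v)$ decreases strictly to $0$. Their minimum is therefore largest exactly at the unique point $a_L$ where they agree. This gives the two equalities in \eqref{E:balance}.

Finally let $K>0$ and $p+q=D_*$. Since $s(p+q)=0$, we have
\[
W(p,q)-W(p-\ve,q)=O(\ve^N).
\]
Replacing $q$ by $q-\ve$ increases \eqref{E:add} by at least $\frac{K}{N-1}\ve\,s(t)$. On $[p/4,p/2]$ both $s(t)$ and \eqref{E:add} are bounded away from $0$, so for some $c>0$ and all small $\ve$,
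\[
W(p-\ve,q-\ve)-W(p-\ve,q)\ge c\,\ve .
\]
As $N>1$, we get $W(p-\ve,q-\ve)>W(p,q)$ for small $\ve$. The same holds with $p$ and $q$ exchanged, so $(p,q)$ is not a maximizer.
\end{proof}

\begin{proposition}[Model density]\label{P:model}
Let $(p,q)$ maximize $F$ and let $L=p+q$. Then
\[
h(x):=\frac1M\max\Big\{\frac{s(L-x)}{s(q)},\frac{s(x)}{s(p)}\Big\}^{N-1},\qquad x\in[0,L],
\]
is an $\MCP(K,N)$-density of integral $1$. The set $[0,p]$ has measure $v$ and Minkowski content $1/M$.
\end{proposition}

\begin{proof}
Each entry $y$ of the maximum is a non-negative solution of $y''+\frac{K}{N-1}y=0$. So, for $r=|x_1-x_0|>0$,
\[
y((1-t)x_0+tx_1)=\frac{s((1-t)r)}{s(r)}\,y(x_0)+\frac{s(tr)}{s(r)}\,y(x_1).
\]
Thus $y^{N-1}$ satisfies \eqref{E:dens}, an inequality that is preserved under maxima.

Both entries equal $1$ at $x=p$, and $s(x)/s(L-x)$ is increasing because its derivative is $s(L)/s(L-x)^2$. Hence the first entry is the larger one on $[0,p]$ and the second on $[p,L]$. By \eqref{E:balance} these intervals have measures $W(p,q)/M=v$ and $W(q,p)/M=1-v$. Finally $h$ is continuous and $h(p)=1/M$.
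\end{proof}

\begin{remark}\label{R:formula}
In the notation of \cite{CS}, one has $f_{K,N,L}(a)=\big(W(a,L-a)+W(L-a,a)\big)^{-1}$, and our $a_L$ is $a_{K,N,L}(v)$. The proof of Lemma \ref{L:max} thus gives
\[
\frac1M=\min_{0<L\le D}f_{K,N,L}\big(a_{K,N,L}(v)\big).
\]
If $K\le0$, the minimum is attained at $L=D$. Indeed $r\ct(r)$ is then non-decreasing, so $s(\lambda(q+t))/s(\lambda q)$ is non-decreasing in $\lambda$, and $W(\lambda p,\lambda q)\ge\lambda W(p,q)$ for $\lambda\ge1$.
\end{remark}

\subsection{Comparison with the Curvature-Dimension profile}

Milman's profile $\I^{\CD}_{K,N,D}(v)$ is the infimum of the boundary measures of half-lines of mass $v$ in his model densities \cite[Theorem 1.2 and Corollary 3.2]{Mil}. After a translation and a reflection, it is the infimum of $h(0)$ over the probability densities
\begin{equation}\label{E:CDmodel}
h(t)=h(0)\big(s'(t)+Hs(t)\big)^{N-1},\qquad t\in[-p,q],
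\end{equation}
with $(p,q)\in\Delta$, $\int_{-p}^0h=v$ and $-\ct(q)\le H\le\ct(p)$. The last condition says that $s'+Hs\ge0$ on $[-p,q]$.

\begin{proposition}\label{P:strict}
$\I^{\CD}_{K,N,D}(v)>1/M$.
\end{proposition}

\begin{proof}
For $H\ge-\ct(p)$ let $J(p,H):=\int_0^p(s'+Hs)^{N-1}dt$. This function is continuous and strictly increasing in $H$, and $W(p,q)=J(p,\ct(q))$ by \eqref{E:add}. Every density \eqref{E:CDmodel} therefore satisfies
\[
\frac1{h(0)}=\frac{J(p,-H)}{v}=\frac{J(q,H)}{1-v}\le F(p,q)\le M .
\]
If the claim fails, then $1/h(0)\to M$ along a sequence of such densities. By Lemma \ref{L:max}, along a subsequence the pairs $(p,q)$ converge to a maximizer of $F$ in $\Delta$. The values of $H$ are then bounded, and we may assume that they converge too. In the limit, by \eqref{E:balance},
\[
J(p,-H)=vM=J(p,\ct(q)),\qquad J(q,H)=(1-v)M=J(q,\ct(p)).
\]
Hence $-\ct(q)=H=\ct(p)$. By \eqref{E:add} this means $s(p+q)=0$, which contradicts $p+q<D_*$.
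\end{proof}

\section{Isoperimetric inequality}\label{S:final}

In this section $(X,\sfd,\mm)$ is as in Theorem \ref{T:main} i).

\subsection{Contraction towards compact sets}\label{S:sets}

Let $S\subset X$ be compact and non-empty. An \emph{$S$-segment} is a geodesic $\gamma$ with $\gamma_1\in S$ and $\ell(\gamma)=\sfd_S(\gamma_0)$. Along it, $\sfd_S(\gamma_t)=(1-t)\ell(\gamma)$.

\begin{lemma}\label{L:exist}
There is a measure $\nu$ concentrated on $S$-segments that satisfies $(\ee_0)_\sharp\nu=\mm$ and \eqref{E:MCP}.
\end{lemma}

\begin{proof}
Suppose first that $S=\{o_1,\dots,o_n\}$. Let $V_i$ be the set of points $x$ for which $i$ is the least index with $\sfd(x,o_i)=\sfd_S(x)$. If $z$ lies on a geodesic from $x\in V_i$ to $o_i$, then
\[
\sfd(z,o_j)\ge\sfd(x,o_j)-\sfd(x,z)\ge\sfd(x,o_i)-\sfd(x,z)=\sfd(z,o_i),
\]
and the second inequality is strict for $j<i$. So $z\in V_i$. The measure $\nu_i$ given by Definition \ref{D:MCP} for $V_i$ and $o_i$ therefore satisfies \eqref{E:MCP} with $\mm\llcorner_{V_i}$ on the right-hand side, and $\nu=\sum_i\nu_i$ works.

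For general $S$, take finite sets $S_n\subset S$ with $\sfd_{S_n}\to\sfd_S$ uniformly. Let $\nu$ be a weak limit point of the corresponding measures on the compact space $\Geo(X)$. It is concentrated on $S$-segments and $(\ee_0)_\sharp\nu=\mm$. Inequality \eqref{E:MCP} passes to the limit because $\gamma\mapsto\omega_t(\ell(\gamma))\phi(\gamma_t)$ is lower semicontinuous for every continuous $\phi\ge0$.
\end{proof}

The next lemma is the only place where essential non-branching is used.

\begin{lemma}\label{L:bisector}
If $S_0,S_1$ are disjoint non-empty compact sets, then $E:=\{\sfd_{S_0}=\sfd_{S_1}\}$ is negligible.
\end{lemma}

\begin{proof}
Suppose $\mm(E)>0$. Apply Lemma \ref{L:exist} to $S_i$, and let $\nu^i$ be the restriction of the resulting measure to $\{\gamma_0\in E\}$. The measures $\mu^i_t:=(\ee_t)_\sharp\nu^i$ have mass $\mm(E)$, are bounded by $\mm/\underline\omega_t$, and are concentrated on $\{\sfd_E\le tD\}$. If $\mu^0_t\perp\mu^1_t$, then
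\[
2\,\mm(E)\le\mm(\{\sfd_E\le tD\})/\underline\omega_t .
\]
Since $E$ is closed, \eqref{E:omega} shows that the right-hand side tends to $\mm(E)$ as $t\downarrow0$. So we can fix $t\in(0,1)$ with $\mu^0_t\wedge\mu^1_t\ne0$. Gluing $\nu^0$ and $\nu^1$ along this common part gives a probability measure $\lambda$ on pairs $(\gamma^0,\gamma^1)$ with $\gamma^0_t=\gamma^1_t$, whose marginals are absolutely continuous with respect to $\nu^0$ and $\nu^1$.

Let $S=S_0\cup S_1$. For $\lambda$-a.e.\ pair, both curves are $S$-segments because they start in $E$. They meet at time $t$, so they have the same length. Hence the curve $\tilde\gamma$ that follows $\gamma^0$ on $[0,t]$ and $\gamma^1$ on $[t,1]$ is also an $S$-segment. Let $\bar\nu$ be the average of the laws of $\gamma^0$ and $\tilde\gamma$ under $\lambda$. It is an optimal dynamical plan, since no coupling can move a point $x$ into $S$ at a cost below $\sfd_S(x)^2$.

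Choose $t'\in(t,1)$ with $2(1-t')D<\sfd(S_0,S_1)$. The restriction of $\bar\nu$ to the time interval $[0,t']$ is optimal, and its endpoint marginals are absolutely continuous with respect to $\mu^0_0\le\mm$ and $\mu^0_{t'}+\mu^1_{t'}\ll\mm$. Any set of full measure for this plan contains the restrictions of both $\gamma^0$ and $\tilde\gamma$, for $\lambda$-a.e.\ pair. These agree up to time $t$, and they differ at time $t'$ because $\gamma^0_1\in S_0$ and $\tilde\gamma_1\in S_1$. This contradicts essential non-branching.
\end{proof}

\begin{proposition}\label{P:sets}
Let $S$ be compact and non-empty. For $\mm$-a.e.\ $x$ there is exactly one $S$-segment $\gamma^x$ starting at $x$. For every Borel $\phi\ge0$ and every $t\in(0,1)$,
\begin{equation}\label{E:sets}
\int_X\omega_t(\sfd_S(x))\,\phi(\gamma^x_t)\,\mm(dx)\le\int_X\phi\,d\mm .
\end{equation}
\end{proposition}

\begin{proof}
Fix a countable dense subset of $X$. Suppose that two distinct $S$-segments $\gamma^0,\gamma^1$ start at $x$. They differ at some time $t$ for which $c:=(1-t)\sfd_S(x)$ is rational. Choose disjoint closed balls $B_i\ni\gamma^i_t$ with rational radii and centres in the dense subset, and set $S_i:=B_i\cap\{\sfd_S\le c\}$. Then
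\[
\sfd_S(x)-c\le\sfd_{S_i}(x)\le\sfd(x,\gamma^i_t)=\sfd_S(x)-c,\qquad i=0,1 .
\]
So $x$ lies in one of countably many sets that are negligible by Lemma \ref{L:bisector}.

Off these sets the map $x\mapsto\gamma^x$ is well defined, and it is continuous by compactness of $\Geo(X)$. The measure of Lemma \ref{L:exist} must be the image of $\mm$ under this map, and \eqref{E:MCP} becomes \eqref{E:sets}.
\end{proof}

\subsection{Bound on the transport density}

\begin{theorem}\label{T:density}
Let $v\in(0,1)$, and let $\mu_0\le\mm/v$ and $\mu_1\le\mm/(1-v)$ be probability measures. Let $u$ and $\eta$ be as in \eqref{E:dual}. Then the transport density
\[
\sigma(B):=\int\cH^1(\gamma\cap B)\,\eta(d\gamma)
\]
satisfies $\sigma\le M\mm$.
\end{theorem}

\begin{proof}
For $z\in X$ define the upstream and downstream lengths
\begin{align*}
p(z)&:=\max\{\sfd(x,z):u(x)-u(z)=\sfd(x,z)\},\\
q(z)&:=\max\{\sfd(z,y):u(z)-u(y)=\sfd(z,y)\}.
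\end{align*}
By compactness the maxima exist and are upper semicontinuous in $z$. If $x$ and $y$ attain them, then $p(z)+q(z)=u(x)-u(y)\le D$. Along $\eta$-a.e.\ geodesic $u$ decreases at unit rate, so $\sigma$ is concentrated on $Z:=\{p>0,\ q>0\}$.

Fix a rational number $c$ and put
\[
S:=\{u\le c\},\qquad r:=u-c,\qquad Z_c:=\{z\in Z:0<r(z)<q(z)\}.
\]
Assume that $Z_c$ is non-empty, so that $S$ is non-empty too, and let $B\subset Z_c$ be a Borel set. Note that $\sfd_S\ge r$, and set $Y:=\{\sfd_S=r>0\}$.

\medskip\noindent
{\bf Step 1.} \emph{The mass that crosses $B$ travels along $S$-segments.}
Since $\mu_0\ll\mm$, for $\eta$-a.e.\ $\gamma$ the point $x=\gamma_0$ has a unique $S$-segment $\gamma^x$. Let $z\in\gamma\cap B$. Because $q(z)>r(z)$, we can follow $\gamma$ from $x$ to $z$ and then continue until $u=c$, with $u$ decreasing at unit rate all the way. This path has length $r(x)\le\sfd_S(x)$ and ends in $S$, so it is $\gamma^x$. Thus $x\in Y$ and $z\in\gamma^x$. Using $\mu_0\le\mm/v$ we obtain
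\begin{equation}\label{E:step1}
v\,\sigma(B)\le\int_Y\cH^1(\gamma^x\cap B)\,\mm(dx)
=\int_0^1\!\!\int_Y\sfd_S(x)\,\chi_B(\gamma^x_t)\,\mm(dx)\,dt .
\end{equation}

\noindent
{\bf Step 2.} \emph{Contraction towards $S$.}
If $x\in Y$, then $u$ decreases at unit rate along $\gamma^x$. So for $z=\gamma^x_t$,
\[
\sfd_S(x)=\frac{r(z)}{1-t}\le r(z)+p(z).
\]
Write $\rho_t:=r/(1-t)$ and $B_t:=B\cap\{\rho_t\le r+p\}$. On $B_t$ we have $\rho_t<p+q\le D$, so $\omega_t(\rho_t)$ is finite. Define $\phi_t:=\rho_t/\omega_t(\rho_t)$ on $B_t$, and $\phi_t:=0$ elsewhere. The integrand on the right of \eqref{E:step1} is then $\omega_t(\sfd_S(x))\,\phi_t(\gamma^x_t)$. By \eqref{E:sets} and Fubini's theorem,
\begin{align*}
v\,\sigma(B)\le\int_0^1\!\!\int_X\phi_t\,d\mm\,dt
&=\int_B\int_0^{p/(r+p)}\Big(\frac{s(\rho_t)}{s(r)}\Big)^{N-1}\frac{r}{(1-t)^2}\,dt\,d\mm\\
&=\int_B\int_r^{r+p}\Big(\frac{s(\rho)}{s(r)}\Big)^{N-1}d\rho\,d\mm
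=\int_BW(p,u-c)\,d\mm .
\end{align*}

\noindent
{\bf Step 3.} \emph{Choice of the level and reversal.}
The countably many sets $Z_c$ cover $Z$, so Step 2 shows that $\sigma=\varrho\,\mm$ for some density $\varrho$. It also shows that, for $\mm$-a.e.\ $z\in Z$,
\[
v\,\varrho(z)\le W\big(p(z),u(z)-c\big)\qquad\text{for all rational }c\in\big(u(z)-q(z),u(z)\big).
\]
Letting $c\downarrow u(z)-q(z)$ gives $\varrho\le W(p,q)/v$ a.e.\ on $Z$.

Now reverse all geodesics and replace $u$ by $-u$. This leaves $\sigma$ unchanged, and it exchanges $p$ with $q$, $\mu_0$ with $\mu_1$, and $v$ with $1-v$. Hence also $\varrho\le W(q,p)/(1-v)$. Together these give $\varrho\le F(p,q)\le M$ a.e.\ on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $v\in\{0,1\}$ the profile vanishes, and $\emptyset$ and $X$ give equality. So let $\mm(A)=v\in(0,1)$, and apply Theorem \ref{T:density} to
\[
\mu_0=\frac{\mm\llcorner_A}{v},\qquad\mu_1=\frac{\mm\llcorner_{X\setminus A}}{1-v}.
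\]
Put $U:=\{0<\sfd_A<\ve\}$ and $\delta:=\mm(A^\ve)-v$, so that $\mm(U)\le\delta$. Since $\sfd_A$ is $1$-Lipschitz, every geodesic from $A$ to $X\setminus A^\ve$ has length at least $\ve$ inside $U$. Therefore
\[
\ve\Big(1-\frac{\delta}{1-v}\Big)=\ve\,\mu_1(X\setminus A^\ve)\le\sigma(U)\le M\delta ,
\]
that is,
\[
\frac{\mm(A^\ve)-\mm(A)}{\ve}\ge\Big(M+\frac{\ve}{1-v}\Big)^{-1}.
\]
Letting $\ve\downarrow0$ yields $\mm^+(A)\ge1/M$.

This bound applies in particular to the one-dimensional spaces in \eqref{E:profile}, and it is attained by the one in Proposition \ref{P:model}. Hence $\I_{K,N,D}(v)=1/M$, and i) and ii) follow. Claim iii) is Proposition \ref{P:strict}.
\end{proof}

\end{document}
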